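\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\EX}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\pe}{\pi_\eps}
\newcommand{\Op}{O_\prec}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title{Modulation Equations of Higher Order\\ for the Stochastic Swift-Hohenberg Equation}
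\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near its first instability, the stochastic Swift-Hohenberg equation on a domain of length $O(1/\eps)$ is known to follow a wave modulated by a stochastic Ginzburg-Landau equation, up to an error $\eps^{3/2-\kappa}$. We construct correctors that reduce this error to any power of $\eps$. Modulation equations that do not depend on $\eps$, together with an explicit Gaussian field, give the error $\eps^{7/2-\kappa}$, and this exponent is optimal. We also show that the law of the solution has a complete asymptotic expansion, which in general contains logarithms. For white noise, the invariant measure has one without logarithms.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the accuracy of modulation equations for stochastic PDEs close to a pattern-forming instability. Without noise, the Ginzburg-Landau approximation was justified in \cite{CE,vH,KSM}, and it is well understood how to improve it. One adds correctors until the residual is as small as desired, see \cite[Chapter 10]{SU}. Each corrector uses further derivatives of the amplitude.

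For the stochastic Swift-Hohenberg equation on a large periodic domain, Bl\"omker, Hairer and Pavliotis \cite[Theorem 1.2]{BHP} proved that solutions of size $\eps$ stay uniformly within $\eps^{3/2-\kappa}$ of a modulated wave for times of order $\eps^{-2}$. This was carried over to the real line in \cite{BB,BBS}, with the same relative error in a weighted $L^2$-norm. Higher dimensions are treated in \cite{LS}, for noise with summable Fourier coefficients. These results all stop at the leading order. The difficulty, noted in \cite{BHP} and in \cite[Section 2]{LS}, is a lack of regularity: an amplitude driven by space-time white noise has less than half a derivative. Formally, the first corrector is then a distribution, and the equation for the second one contains its square.

We develop the higher-order theory in the setting of \cite{BHP}, using several ideas from elsewhere. Residuals and energy estimates are used as in \cite{KSM,BHP}. The removal of a Gaussian part and its Wick ordering follow \cite{DD}. In numerical analysis, the regularity barrier has been passed by using weaker norms \cite{GS} or by treating the Gaussian part exactly \cite{AGK}. Error fields for regularised SPDEs are studied in \cite{BCJ}. Our expansions of laws are analogues of those of Talay and Tubaro \cite{TT} and of Symanzik \cite{Sy}. Their proof uses a decomposition of Feynman sums in the spirit of \cite{He}, and Campanato's argument \cite{Ca} for gluing polynomial approximations across scales.

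\subsection{Setting and results}

Fix $L,T>0$ and $\nu\in\R$. The equation under study is
\begin{equation}\tag{SH}
\partial_tU=-(1+\partial_x^2)^2U+\eps^2\nu U-U^3+\eps^{3/2}\xi_\eps ,
\end{equation}
periodic on $[-L/\eps,L/\eps]$, with Gaussian noise that is white in time and homogeneous in space. We state our results for the function $u$ given by $U(x,t)=\eps u(\eps x,\eps^2t)$, so \emph{error bounds for $U$ carry one more power of $\eps$}. Put $\K=\frac\pi L\Z$, $D=-i\partial_x$, $E=e^{ix/\eps}$, $\pe a=2\Re(aE)$ and
\[
\lambda(k)=\eps^{-2}(1-\eps^2k^2)^2,\qquad N(u)=\nu u-u^3,\qquad N_0(a)=\nu a-3|a|^2a .
\]
Then $u$ is $2L$-periodic and solves
\begin{equation}\label{e:SH}\tag{SH$_\eps$}
\partial_tu=-\lambda(D)u+N(u)+\frac1{\sqrt{2L}}\sum_{k\in\K}g^\eps_k\,\dot w_k\,e^{ikx},\qquad u(0)=\pe a_0 .
\end{equation}
Here $g_k^\eps=g^\eps_{-k}\in\R$, and the complex Wiener processes $w_k$ satisfy $\EX|w_k(t)|^2=t$ and are independent apart from $w_{-k}=\bar w_k$. The amplitude equation is
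\begin{equation}\label{e:GL}\tag{GL}
\partial_ta=4\partial_x^2a+N_0(a)+\sigma\eta,\qquad a(0)=a_0,
\end{equation}
with $aE$ being $2L$-periodic. This boundary condition depends on the number $\delta\in[0,\pi/L)$ for which $1/\eps\in\delta+\K$. We therefore fix $\delta$ and let $\eps\to0$ through $\cE=\{\eps>0:1/\eps\in\delta+\K\}$. The constants in Theorems~\ref{t:all} and~\ref{t:mod} are uniform in $\delta$.

Let $\K_m=\K-m\delta$. For $m=1,3$, take independent complex white noises $\eta_m=(2L)^{-1/2}\sum_{K\in\K_m}\dot w_{m,K}e^{iKx}$, and set $\eta=\eta_1$. We couple them to \eqref{e:SH} by
\[
w_{m/\eps+K}=w_{m,K}\qquad(m=1,3,\quad|K|<1/\eps),
\]
and choose the other $w_k$, $k\ge0$, independently of $\eta$ and $\eta_3$. We denote by $Z$ and $z$ the solutions of \eqref{e:SH} and \eqref{e:GL} with $N$ and $N_0$ deleted.

\begin{assumption}\label{a:gen}
We have $|g_k^\eps|\le C$ and $|g^\eps_{1/\eps+K}-\sigma|^2\le C\eps(1+|K|)$. For each $\alpha<1/2$, all moments of $\|a_0\|_{C^\alpha}$ are bounded uniformly in $\eps$.
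\end{assumption}

This covers all the noises and all the admissible initial conditions of \cite{BHP}. Expansions with fixed coefficients call for smoother data.

\begin{assumption}\label{a:sm}
We have $g_k^\eps=g(\eps k)$ and $\sigma=g(1)$, where $g$ is even and bounded together with all its derivatives. The function $a_0$ is smooth, deterministic and does not depend on $\eps$.
\end{assumption}

Space-time white noise is the case $g\equiv1$. We write $\|\cdot\|$ for the supremum norm on $[-L,L]\times[0,T]$, and $\hat f(k,t)=\frac1{2L}\int_{-L}^Lfe^{-ikx}dx$. The notation $X\prec r$ means that
\[
(\EX|X|^p)^{1/p}\le C_{p,\kappa}\,\eps^{-\kappa}r\qquad\text{for all }p\ge1,\ \kappa>0\text{ and all small }\eps,
\]
and $\Op(r)$ stands for a field $f$ with $\|f\|\prec r$.

\begin{theorem}[Approximation to Every Order]\label{t:all}
Let Assumption~\ref{a:gen} hold. Define $\psi_0=\pe a$ and $\psi_{n+1}=\psi_n+r_n+\pe y_n$, where
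\begin{gather*}
r_n(t)=Z(t)+\int_0^te^{-(t-s)\lambda(D)}N(\psi_n(s))\,ds-\psi_n(t),\\
\partial_ty_n=4\partial_x^2y_n+N_0'(a)y_n+\bar E\,N'(\pe a)\,r_n,\qquad y_n(0)=0 .
\end{gather*}
Then $\|u-\psi_n\|\prec\eps^{(n+1)/2}$ for every $n\ge0$.
\end{theorem}

The case $n=0$ is the main theorem of \cite{BHP}. For every $n$, the only nonlinear equation to be solved is \eqref{e:GL}. The correctors still depend on $\eps$, however. The next result removes this dependence, except in explicit terms.

\begin{theorem}[Modulation Equations of Higher Order]\label{t:mod}
Let Assumption~\ref{a:sm} hold, and let $b$ solve
\begin{equation}\label{e:b}
\partial_tb=4\partial_x^2b+N_0'(a)b+\tfrac3{64}\bigl(|a|^4a-g(3)\,\bar a^2\eta_3\bigr),\qquad b(0)=0.
\end{equation}
There are continuous random fields $v_1,v_2$, not depending on $\eps$ and obtained from the renormalised linear equations \eqref{e:A1} and \eqref{e:A2}, such that
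\begin{equation}\label{e:main}
u=\pe\bigl(a+\eps v_1+\eps^2(v_2+b)\bigr)+(Z-\pe z)-\frac{\eps^2}{32}\Re\Bigl(\bigl(a^3-a_0^3e^{-64t/\eps^2}\bigr)E^3\Bigr)+\Op(\eps^{5/2}).
\end{equation}
Moreover, for each $K\in\K_1$ there are processes $\hat a_1(K,t)$ and $\hat a_2(K,t)$, not depending on $\eps$, with
\begin{equation}\label{e:mode}
\hat u(1/\eps+K,t)=\hat a(K,t)+\eps\hat a_1(K,t)+\eps^2\hat a_2(K,t)+\Op(\eps^{5/2}).
\end{equation}
\end{theorem}

For $U$, the error in \eqref{e:main} is $\eps^{7/2-\kappa}$. We will see that this exponent cannot be improved. In law, on the other hand, the expansion never stops. By an \emph{observable} we mean one of the quantities
\[
\Re\hat u(1/\eps+K,t),\qquad \operatorname{Im}\hat u(1/\eps+K,t),\qquad u(\eps y,t)=\eps^{-1}U(y,t/\eps^2),
\]
with fixed $K\in\K_1$, $y\in\R$ and $t\in(0,T]$. Their counterparts for \eqref{e:GL} are $\Re\hat a(K,t)$, $\operatorname{Im}\hat a(K,t)$ and $2\Re(a(0,t)e^{iy})$. Let $\ell(u)$ be a finite vector of observables and $\ell^0(a)$ its counterpart. Let $\Phi$ be smooth, with all derivatives of polynomial growth.

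\begin{theorem}[Expansion of the Law]\label{t:law}
Under Assumption~\ref{a:sm} there are polynomials $p_1,p_2,\dots$ such that, for all $n\ge1$ and $\kappa>0$,
\[
\EX\,\Phi(\ell(u))=\EX\,\Phi(\ell^0(a))+\sum_{j=1}^{n-1}\eps^jp_j(\log\eps)+O(\eps^{n-\kappa}).
\]
\end{theorem}

\begin{theorem}[Invariant Measures]\label{t:inv}
Let $g\equiv1$, and let $\mu_\eps$ and $\mu_\star$ be the invariant Gibbs measures of \eqref{e:SH} and \eqref{e:GL}. Let $\ell$ consist of amplitude modes $\hat u(1/\eps+K)$ and the value $u(0)$ at $x=0$. Then there are constants $c_j$ such that, for every $n$,
\[
\int\Phi(\ell(u))\,d\mu_\eps=\int\Phi(\ell^0(a))\,d\mu_\star+\sum_{j=1}^{n-1}c_j\eps^j+O(\eps^n).
\]
\end{theorem}

\begin{theorem}[Optimality]\label{t:opt}
Let Assumption~\ref{a:sm} hold and put $X_K=\hat u(1/\eps+K,T)$.
\begin{enumerate}
\item If $g\equiv1$ and $K$ is large, then $\EX|X_K|^2=\EX|\hat a(K,T)|^2+c\eps+O(\eps^2)$ with $c\ne0$. Thus no coupling makes $X_K-\hat a(K,T)$ of order $o(\eps)$ in $L^2$.
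\item Let $g\equiv1$, and let $\cF_\eps$ be generated by $\eta$, $\eta_3$ and all $w_k$ with $\eps|k|\notin J=[\frac{17}4,\frac{19}4]$. Then $\EX|X_K-\EX[X_K|\cF_\eps]|^2\ge c_K\eps^5$ for every $K$, with $c_K>0$. Thus $\EX\|u-Z-\Psi\|^2\ge c\eps^5$ for every $\cF_\eps$-measurable field $\Psi$.
\item There are data with $\sigma\ne0$ for which the expansion of $\EX|X_0|^2$ contains the term $\eps^6\log\eps$.
\end{enumerate}
\end{theorem}

The approximation in \eqref{e:main} has the form $Z+\Psi$ of part 2. Its exponent is therefore optimal, even if one also uses the noise near all the other harmonics. As in \cite{BHP}, the constants depend on $L$ and $T$. We do not treat the whole line, and we do not decide whether logarithms occur in Theorem~\ref{t:law} when $g\equiv1$.

The paper is organised as follows. Section~\ref{s:formal} introduces the correctors. Section~\ref{s:res} estimates the residuals, and Section~\ref{s:main} deduces Theorems~\ref{t:all} and~\ref{t:mod}. The other three theorems are proved in Sections~\ref{s:law}, \ref{s:inv} and~\ref{s:opt}. The appendix contains the a priori bounds and two lemmas on asymptotic expansions.

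\section{Formal Derivation of the Correctors}\label{s:formal}

Since $\lambda(1/\eps+K)=K^2(2+\eps K)^2$, the amplitude should feel the operator $4\eps D^3+\eps^2D^4$. To make sense of this, we let $\Pi$ project onto $|K|\le\Lambda$, and put $d(k)=\bigl||k|-1/\eps\bigr|$. The modes with $d(k)>\Lambda$ are nearly Gaussian and act on the others mainly through their variance $\gamma$. This suggests the equation
\begin{equation}\label{e:Ah}
\partial_tA^h=-D^2(2+hD)^2A^h+\Pi\bigl(N_0(A^h)-3\gamma(h)A^h+g(1+hD)\eta\bigr),\qquad A^h(0)=\Pi a_0,
\end{equation}
with $h=\eps$. We regard $h\in[0,1/\Lambda]$ as a free parameter. To define $\gamma(h)$, write
\[
\frac{g(\zeta)^2}{(1-\zeta^2)^2}=\frac{F(\zeta-1)}{(\zeta-1)^2}+\frac{F(-\zeta-1)}{(\zeta+1)^2}+H(\zeta),
\]
where $F\in C_c^\infty(-\frac12,\frac12)$ and $H$ vanishes near $\pm1$, and set
\[
\gamma(h)=\frac1{2L}\sum_{K\in\K_1,\,|K|>\Lambda}\frac{F(hK)}{K^2}+\frac h{4\pi}\int_\R H .
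\]

\begin{lemma}\label{l:gamma}
The function $\gamma$ is smooth on $[0,1/\Lambda]$ and $|\gamma^{(j)}|\le C_j\Lambda^{j-1}$. If $\eps\Lambda$ is small, then $\gamma(\eps)=\frac1{2L}\sum_{d(k)>\Lambda}g(\eps k)^2/(2\lambda(k))+O(\eps^\infty)$.
\end{lemma}

\begin{proof}
The last claim is Poisson summation for $H$. Clearly $\gamma$ is continuous and $|\gamma|\le C/\Lambda$. For $j\ge2$ and $h>0$ we have $2L\gamma^{(j)}(h)=\sum_{|K|>\Lambda}K^{j-2}F^{(j)}(hK)$. The sum over all $K\in\K_1$ is $O(h^\infty)$ by Poisson summation, because $\int y^{j-2}F^{(j)}(y)\,dy=0$. The terms with $|K|\le\Lambda$ give $O(\Lambda^{j-1})$. The case $j=1$ follows by interpolation, and the bounds give smoothness up to $h=0$.
\end{proof}

Let $A_j$ and $\gamma_j$ be the Taylor coefficients of $A^h$ and $\gamma(h)$ at $h=0$. Then $A_0$ is a Galerkin approximation of $a$. With $\mathcal L=4\partial_x^2+\Pi N_0'(A_0)-3\gamma_0$ and zero initial conditions,
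\begin{align}
(\partial_t-\mathcal L)A_1&=-4D^3A_0-3\gamma_1A_0+g'(1)\Pi D\eta,\label{e:A1}\\
(\partial_t-\mathcal L)A_2&=-4D^3A_1-D^4A_0-3\gamma_1A_1-3\gamma_2A_0\notag\\
&\qquad-\Pi\bigl(6A_0|A_1|^2+3\bar A_0A_1^2\bigr)+\tfrac12g''(1)\Pi D^2\eta .\label{e:A2}
\end{align}
The counterterm $\gamma_2\sim-F''(0)\Lambda/(2\pi)$ diverges in general. Let $z^h$ solve \eqref{e:Ah} with $N_0$ and $\gamma$ deleted, and put
\[
v^h=A^h-z^h,\qquad v_j^\Lambda=\frac1{j!}\,\partial_h^jv^h\big|_{h=0}.
\]
Thus $v_j^\Lambda$ is $A_j$ minus an explicit Gaussian field. The fields in Theorem~\ref{t:mod} are $v_j=\lim_{\Lambda\to\infty}v_j^\Lambda$.

Finally, $\lambda(3/\eps)=64/\eps^2$, so the coefficient of $E^3$ in $u$ should be close to $\frac{\eps^2}{64}(g(3)\eta_3-a^3)$. It returns to the critical mode with the factor $-3\bar a^2$, which explains \eqref{e:b}.

\subsection{Notations and two tools}

Throughout, $\alpha$ is an arbitrary number in $(0,\frac12)$. The spaces $L^2$ and $C^\alpha$ are taken on $[-L,L]\times[0,T]$, the latter with the parabolic distance. Operator norms refer to $\|\cdot\|$ unless indicated otherwise.

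Let $\cS f(t)=\int_0^te^{-(t-s)\lambda(D)}f(s)\,ds$. Define $\cS_0$ and $\cS^h$ in the same way from the semigroups $e^{-4tD^2}$ and $\Pi e^{-tD^2(2+hD)^2}$, acting on functions with frequencies in $\K_1$. Their kernels are $S$, $S_0$ and $S^h$. We write $S=2\Re(ES_+)$, where $ES_+$ collects the modes $k>0$ and half of the mode $k=0$. Put
\begin{gather*}
\Res(\psi)=Z+\cS N(\psi)-\psi,\qquad G=(I-\cS_0N_0'(a))^{-1}\cS_0,\\
\cT=I-\cS N'(\pe a),\qquad \cM r=r+\pe G\bigl(\bar EN'(\pe a)r\bigr).
\end{gather*}
The recursion of Theorem~\ref{t:all} then reads $\psi_{n+1}=\psi_n+\cM\Res(\psi_n)$.

We use two elementary facts. First, if the spatial frequencies of $f$ lie in an interval of length $R\ge2$, then summation by parts and the bound on the Lebesgue constants give
\begin{equation}\label{e:mult}
\|m(D)f\|\le C\log R\,\bigl(\sup|m|+\operatorname{Var}m\bigr)\|f\| ,
\end{equation}
where the supremum and the variation are taken over that interval.

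Second, suppose that $\|f\|_{C^\alpha}\prec\eps^{-C}$ and that $f(x,t)\prec\eps^c$ uniformly in $(x,t)$. Then $\|f\|\prec\eps^c$, as one sees by taking high moments on a grid with polynomially many points. The H\"older bound holds for all the random fields below, by Kolmogorov's criterion or by the proof of Lemma~\ref{l:ker}. For a field that lies, possibly after conditioning, in a fixed Wiener chaos, it is therefore enough to bound its (conditional) variance at each point.

\section{Bounds on the Residual}\label{s:res}

\subsection{The iteration}

We allow perturbations of $\psi_0$ and $\cM$, which will be needed in Section~\ref{s:law}.

\begin{proposition}\label{p:iter}
Let Assumption~\ref{a:gen} hold, let $0<\beta\le\frac12$, and suppose that $\|\tilde\psi_0-\pe a\|+\|\tilde\cM-\cM\|\prec\eps^\beta$. Define $\tilde\psi_{n+1}=\tilde\psi_n+\tilde\cM\Res(\tilde\psi_n)$. Then
\[
\|\tilde\psi_n-\pe a\|\prec\eps^\beta,\qquad\|\Res(\tilde\psi_n)\|\prec\eps^{(n+1)\beta}.
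\]
\end{proposition}

\begin{proof}
The functions $\bar EN(\pe a)-N_0(a)$ and $\bar EN'(\pe a)\pe y-N_0'(a)y$ are sums of terms $E^mf_m$ with $m\in\{2,-2,-4\}$, where the $f_m$ are polynomials in $a,y$ and their conjugates. Lemmas~\ref{l:ker} and~\ref{l:apriori} thus give
\[
\Res(\pe a)=Z-\pe z+\cS N(\pe a)-\pe\cS_0N_0(a)=\Op(\eps^{1/2}),
\]
which proves the case $n=0$. They also give
\begin{equation}\label{e:TG}
\|\cT\pe Gf-\pe\cS_0f\|\le X\|f\|_{L^2}\qquad\text{for all }f,\text{ with }X\prec\eps^{1/2},
\end{equation}
because $y=Gf$ satisfies $y-\cS_0N_0'(a)y=\cS_0f$ and $\|G\|_{L^2\to C^\alpha}\prec1$. Taking $f=\bar EN'(\pe a)r$ and using Lemma~\ref{l:ker}(b), we get $\|\cT\cM-I\|\prec\eps^{1/2}$. Hence $\|\cT\tilde\cM-I\|\prec\eps^\beta$. Now let $\psi=\tilde\psi_n$, $r=\Res(\psi)$ and $w=\tilde\cM r$. Then
\[
\Res(\psi+w)=(I-\cT\tilde\cM)r+\cS\bigl(N(\psi+w)-N(\psi)-N'(\pe a)w\bigr).
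\]
By induction $\|\psi-\pe a\|\prec\eps^\beta$ and $\|w\|\prec\eps^{(n+1)\beta}$, so both terms are $\Op(\eps^{(n+2)\beta})$.
\end{proof}

\subsection{The second-order ansatz}

Let Assumption~\ref{a:sm} hold, fix $\kappa_0>0$, and let $\eps^{-1/2}\le\Lambda\le\eps^{-1+\kappa_0}$. Let $W$ be the part of $Z-\EX Z$ made up of the modes with $d(k)>\Lambda$. It is independent of $A=A^\eps$, and $Z=\pe z^\eps+W+O(\eps^\infty)$ because $a_0$ is smooth. Let $Q(x;t,s)$ be the covariance of $W$, and $Q_t=Q(0;t,t)$.

We have $\lambda(k)\ge d(k)^2$ and $|\hat Q(k;t,s)|\le C\lambda(k)^{-1}e^{-\lambda(k)|t-s|}$. Therefore $|Q|\le C/\Lambda$, $\|W\|\prec\Lambda^{-1/2}$ and $\sup_t\iint Q^2\,dx\,ds\le C\Lambda^{-5}$. For deterministic $f$ it follows that
\begin{equation}\label{e:wick}
\EX\Bigl|\iint f\,\wick{W^j}\Bigr|^2\le C\Lambda^{-3-j}\|f\|_{L^2}^2,\qquad j=1,2,3 .
\end{equation}
For $j=1$ this is Young's inequality in time for each mode, and for $j=2,3$ it is Schur's test for the kernel $Q^j$. The same bound holds for any symmetric subset of the modes of $W$.

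\begin{proposition}\label{p:res}
Let $b_3=-\frac1{64}(a^3-a_0^3e^{-64t/\eps^2})$ and $\rho=\pe b+2\Re(b_3E^3)$. Then
\[
\|\Res(W+\pe A+\eps^2\rho)\|\prec\Lambda^{-5/2}.
\]
\end{proposition}

\begin{proof}
Put $\phi=\pe A$ and $b_0=-\frac3{64}g(3)\cS_0(\bar a^2\eta_3)$. By Lemma~\ref{l:apriori}, $\|A\|_{C^\alpha}\prec1$ and $\|A-a\|\prec\Lambda^{-1/2}$. Hence
\begin{align*}
N(W+\phi+\eps^2\rho)&=\pe N_0(A)-2\Re(A^3E^3)+N'(\phi)W-3\phi W^2-W^3\\
&\qquad+\eps^2N'(\pe a)\rho+\Op(\eps^2\Lambda^{-1/2}).
\end{align*}
We also have $\pe v^\eps=\cS\pe\Pi(N_0(A)-3\gamma(\eps)A)$. Since $\eps\le1/\Lambda$, the residual is $R_1+\dots+R_6+\Op(\Lambda^{-5/2})$, where
\begin{align*}
R_1&=\cS\pe(1-\Pi)N_0(A),&R_2&=3\cS\bigl((\gamma(\eps)-Q_t)\phi\bigr),\\
R_3&=-2\Re\bigl(\cS(A^3E^3)+\eps^2b_3E^3\bigr),&R_4&=-\cS\bigl(3\phi\,\wick{W^2}+\wick{W^3}+3Q_tW\bigr),\\
R_5&=\cS(N'(\phi)W)-\eps^2\pe b_0,&R_6&=\eps^2\bigl(\cS(N'(\pe a)\rho)-\pe(b-b_0)\bigr).
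\end{align*}

\emph{The terms $R_1$ and $R_2$.} The function $(1-\Pi)N_0(A)$ has frequencies $\Lambda<|K|\le3\Lambda$, and it is $\Op(\Lambda^{-1/2})$ by H\"older continuity. By \eqref{e:mult}, the semigroup contributes a factor $Ce^{-t\Lambda^2}\log\Lambda$. So $\|R_1\|\prec\Lambda^{-5/2}$. By Lemma~\ref{l:gamma}, $|\gamma(\eps)-Q_t|\le C\Lambda^{-1}e^{-t\Lambda^2}+O(\eps^\infty)$, and \eqref{e:mult} gives $\|R_2\|\prec\Lambda^{-3}$.

\emph{The term $R_3$.} For $|K|\le3\Lambda$ we can write $e^{-t\lambda(3/\eps+K)}-e^{-64t/\eps^2}=\eps K\,m_t(\eps K)$ with $|m_t|+|m_t'|\le Ce^{-t/\eps^2}$. Bernstein's inequality and the H\"older bound give $\|DA^3\|\prec\Lambda^{1/2}$. By \eqref{e:mult},
\[
\cS(A^3E^3)=E^3\int_0^te^{-64(t-s)/\eps^2}A^3(s)\,ds+\Op(\eps^3\Lambda^{1/2}).
\]
Replacing $A$ by $a$ costs $\Op(\eps^2\Lambda^{-1/2})$. By the H\"older continuity of $a$ in time, the integral is then $-\eps^2b_3+\Op(\eps^{5/2})$.

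\emph{The term $R_4$.} Condition on $A$, and apply \eqref{e:wick} together with $\|S\|_{L^2}\le C$ and $Q_t\le C/\Lambda$.

\emph{The term $R_5$.} Fix $(x,t)$. As a function of $(y,s)$ with $0<s<t$,
\[
S(x-y,t-s)N'(\phi)(y,s)=\sum_{m=\pm1,\pm3}f_m(y,s)E(y)^{-m},
\]
where $f_{-m}=\bar f_m$ and $f_3=-3E(x)S_+(x-y,t-s)\bar A(y,s)^2$. The kernel $S_+$ is bounded in $L^2_tH^\alpha_x$, and multiplication by a H\"older function of larger exponent preserves this space. So $\|f_m\|_{L^2_tH^\alpha_x}\prec1$, and the part of $f_m$ with frequencies above $\Lambda$ has $L^2$-norm $\prec\Lambda^{-1/2}$.

Split $W=W'+2\Re(W_3E^3)$, where $W_3E^3$ collects the modes with $|k-3/\eps|\le\Lambda$. Only that high-frequency part of $f_m$ pairs with $E^{-m}W'$, and the same is true for $E^{3-m}W_3$ when $m\ne3$. By \eqref{e:wick}, all these terms are $\Op(\Lambda^{-5/2})$.

We are left with $2\Re\iint f_3W_3$. Since $W_3$ is independent of $\eta$, we may now condition on $\eta$. Let $f=-3E(x)S_0(x-y,t-s)\bar a(y,s)^2$, extended by zero outside $0<s<t$. Then $\|f-f_3\|_{L^2}\prec\Lambda^{-1/2}$, so by \eqref{e:wick} we may replace $f_3$ by $f$. The field $W_3$ arises from $\mathbf 1_{s>0}\eta_3$ through the space-time multiplier
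\[
m(K,\omega)=\frac{g(3+\eps K)\mathbf 1_{|K|\le\Lambda}}{\lambda(3/\eps+K)+i\omega},\qquad
\Bigl|m-\frac{\eps^2g(3)}{64}\Bigr|\le C\eps^2\Bigl(\frac{|K|+|\omega|^{1/2}}\Lambda\Bigr)^\alpha .
\]
The space-time Fourier transform of $S_0(x-y,t-s)\mathbf 1_{0<s<t}$ is $O((1+K^2+|\omega|)^{-1})$. This function is thus bounded in the Sobolev space with weight $(1+|K|+|\omega|^{1/2})^\alpha$. Since $a$ is H\"older continuous, the norm of $f$ in that space is $\prec1$. By Plancherel's theorem,
\[
\iint fW_3=\frac{\eps^2g(3)}{64}\iint f\eta_3+\Op(\eps^2\Lambda^{-1/2})=\eps^2E(x)b_0(x,t)+\Op(\Lambda^{-5/2}).
\]

\emph{The term $R_6$.} The initial layer in $b_3$ has $L^2$-norm $O(\eps)$ and can be dropped. The non-oscillating part of $\bar EN'(\pe a)\rho$ is then $N_0'(a)b+\frac3{64}|a|^4a$, and $\cS_0$ maps it to $b-b_0$. Lemma~\ref{l:ker}(b) and (c) give $\|R_6\|\prec\eps^{5/2}$.
\end{proof}

\section{Main Approximation Results}\label{s:main}

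\begin{proof}[Proof of Theorem~\ref{t:all}]
Combine Proposition~\ref{p:iter}, for $\beta=\frac12$, with the stability estimate \eqref{e:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mod}]
By Lemma~\ref{l:apriori} and Taylor's formula, $v^\eps=\sum_{j<M}\eps^jv_j^\Lambda+\Op((\eps\Lambda)^M)$. Together with Proposition~\ref{p:res} and \eqref{e:stab}, this shows that for all $M\ge M(\kappa_0)$,
\begin{equation}\label{e:window}
u-Z-\eps^2\rho=\pe\sum_{j<M}\eps^jv_j^\Lambda+\Op(\Lambda^{-5/2}).
\end{equation}
The left side does not depend on $\Lambda$, and the $v_j^\Lambda$ do not depend on $\eps$. We use this to remove the cutoff.

Let $\Lambda\le\Lambda'\le2\Lambda$, fix a small $\kappa>0$, and let $\eps\in\cE$ lie in $[\frac12\Lambda^{-1-\kappa},\Lambda^{-1-\kappa}]$. Subtract the two versions of \eqref{e:window}. By \eqref{e:mult}, $\|f\|\le C\log(1/\eps)\|\pe f\|$ whenever $f$ has frequencies $|K|<1/\eps$. Hence
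\[
\Bigl\|\sum_{j<M}\eps^j\bigl(v_j^\Lambda-v_j^{\Lambda'}\bigr)\Bigr\|\prec\Lambda^{-5/2}.
\]
Apply this to $M$ roughly equidistant values of $\eps$ in the interval, and invert the Vandermonde matrix. This gives $\|v_j^\Lambda-v_j^{\Lambda'}\|\prec\Lambda^{j(1+\kappa)-5/2}$. Since $\kappa$ and $M$ are arbitrary,
\[
\|v_j^\Lambda-v_j^{\Lambda'}\|\prec\Lambda^{j-5/2}\qquad\text{for all }j,
\]
where $\prec$ now allows arbitrarily small powers of $\Lambda$. Sum over dyadic scales. For $j\le2$ we find that $v_j^\Lambda$ converges to a limit $v_j$, with $\|v_j^\Lambda-v_j\|\prec\Lambda^{j-5/2}$. For $j\ge3$ we find $\|v_j^\Lambda\|\prec\Lambda^{j-5/2}$. As $\|A^\eps-a\|+\|z^\eps-z\|\prec\Lambda^{-1/2}$, we have $v_0=a-z$.

Insert these bounds into \eqref{e:window} with $\Lambda=\eps^{-1+\kappa_0}$. The total error is $\Op(\Lambda^{-5/2})$, and $\kappa_0$ is arbitrary. This proves \eqref{e:main}.

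For \eqref{e:mode}, take the Fourier coefficient at $1/\eps+K$ in \eqref{e:window}. That of $\pe v_j^\Lambda$ is $\hat v_j^\Lambda(K)$. That of $\rho$ is $\hat b(K)+\Op(\eps^{1/2})$, by H\"older continuity. That of $Z$ is $\hat z^\eps(K)$, which is smooth in $\eps$, with Taylor coefficients $\hat z_j(K)$ say. So \eqref{e:mode} holds with $\hat a_1=\hat z_1+\hat v_1$ and $\hat a_2=\hat z_2+\hat v_2+\hat b$.
\end{proof}

\section{Expansion of the Law}\label{s:law}

Let $\cV_d$ be the span of the functions $\eps^j\log^m\eps$ with integers $|j|\le d$ and $0\le m\le d$. Consider functions $f$ on a window $I=[\eps_0/4,\eps_0]$, or on $I\cap\cE$, which may depend on the small number $\eps_0$ and on further parameters. We call $f$ \emph{expandable} if for every $n$ there are $d$ and $C$, independent of $\eps_0$ and of the parameters, such that
\[
\inf_{P\in\cV_d}\sup|f-P|\le C\eps_0^n .
\]
No bound on the coefficients of $P$ is required. The property is preserved under multiplication by integer powers of $\eps$. It is also preserved under sums and integrals whose weights do not depend on $\eps$ and have total mass $O(\eps_0^{-C})$. If $f$ is within $O(\eps_0^n)$ of an expandable function for each $n$, then it is expandable.

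\begin{proof}[Proof of Theorem~\ref{t:law}]
By Theorem~\ref{t:all}, $\EX\Phi(\ell(u))\to\EX\Phi(\ell^0(a))$. By Lemma~\ref{l:glue}, it therefore suffices to show that $\EX\Phi(\ell(u))$ is expandable. In this proof $\Lambda=\eps_0^{-1/3}$ and $\eps\in I\cap\cE$.

\medskip\noindent\textbf{Step 1: an iteration of finite rank.}
Let $\cG$ be generated by the variables $\int_0^Te^{-i\omega s}dw_{1,K}(s)$ with $\omega\in\frac{2\pi}T\Z$ and $|K|,|\omega|\le\Lambda$. The sum of $(1+K^2+|\omega|)^{-2}$ over all other pairs $(K,\omega)$ is $O(\Lambda^{-1/2})$. Hence $\|z-\EX[z|\cG]\|\prec\Lambda^{-1/4}$.

Let $a'$ solve $a'=\EX[z|\cG]+\cS_0N_0(a')$. Let $\tilde a$ be its Fej\'er mean with frequencies up to $\Lambda$, taken in $x$ and, after even reflection, in $t$. Lemma~\ref{l:stab} and the H\"older continuity of $a$ give $\|\tilde a-a\|\prec\Lambda^{-1/4}$.

Next, expand $S_0(x,t)\mathbf 1_{t>0}$ in a Fourier series on $|t|<T$ and truncate it to $|K|,|\omega|\le\Lambda$. This gives an operator $\tilde\cS_0$ of finite rank with $\|\tilde\cS_0-\cS_0\|\le C\Lambda^{-1/4}$. With $V=N_0'(a)$ we have
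\[
G=\cS_0+\cS_0V\cS_0+\cS_0VGV\cS_0 .
\]
Define $\tilde G$ by the right side, with the displayed $\cS_0$ replaced by $\tilde\cS_0$ and with $a$ replaced by $\tilde a$ in $V$ and $G$. By Lemma~\ref{l:stab} and the resolvent identity, $\|\tilde G-G\|\prec\Lambda^{-1/4}$. The real-linear operator $\tilde G$ maps finitely many Fourier coefficients to a trigonometric polynomial. Its matrix entries, like the coefficients of $\tilde a$, are $\cG$-measurable, are $\prec1$, and do not depend on $\eps$.

Apply Proposition~\ref{p:iter} with $\tilde\psi_0=\pe\tilde a$ and $\tilde\cM r=r+\pe\tilde G(\bar EN'(\pe\tilde a)r)$. With \eqref{e:stab} we get $\|u-\tilde\psi_n\|\prec\Lambda^{-(n+1)/4}$, and also $|\ell(\tilde\psi_n)-\ell^0(\tilde a)|\prec\Lambda^{-1/4}$. Expand $\Phi$ to order $n$ around $\ell^0(\tilde a)$. Up to an error $O(\Lambda^{-n/4})$, the quantity $\EX\Phi(\ell(u))$ becomes the expectation of a polynomial in $\ell(\tilde\psi_n)$. Its coefficients are $\cG$-measurable, are $\prec1$, and do not depend on $\eps$. It remains to show that such an expectation is expandable. From now on, constants may depend on $n$.

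\medskip\noindent\textbf{Step 2: diagrams.}
A \emph{plane wave} is a function $e^{i(m/\eps+K)x+i\omega t}$ with $K\in\K_m$, $|m|\le C$ and $|K|,|\omega|\le C\Lambda$. Our polynomial is a combination of at most $\Lambda^C$ expressions, with coefficients as above but of size $\prec\Lambda^C$. Each expression is built in a bounded number of steps from $Z$ and plane waves. The steps are products, the operator $\cS$, integration over space-time, and observation.

Given $\cG$, the field $Z$ is Gaussian. Its conditional mean is $e^{-t\lambda(D)}\pe a_0$ plus a combination of the functions $g(\eps D)\cS(\text{plane wave})$, whose coefficients are multiples of the variables generating $\cG$ and of their conjugates. Its conditional covariance is the unconditional one minus the covariance of this combination. We may replace $a_0$ by $\Pi a_0$, at a cost $O(\eps^\infty)$. A plane wave that is observed directly gives a constant or a factor $e^{iy(m+\eps K)}$, which we expand in powers of $\eps K$. By Wick's formula, the expectation is then a combination of powers of $\eps$ times diagrams, with weights that do not depend on $\eps$ and have total mass at most $\Lambda^C$.

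A \emph{diagram} is given by an acyclic directed graph of bounded size, not necessarily connected, with edge set $\cI$. Each vertex $v$ has a time $t_v$. This time is either integrated over $[0,T]$ against $e^{i\omega_vt_v}$, with $|\omega_v|\le C\Lambda$, or is fixed at $0$ or at an observation time. An edge $e$ from $v$ to $v'$ has a wave number $k_e\in\K$ and contributes
\[
\phi_e(\eps k_e)\,e^{-\lambda(k_e)(t_{v'}-t_v)}\mathbf 1_{t_{v'}>t_v}.
\]
Here $\phi_e$ is a product of some of the functions $g$ and $e^{iy\,\cdot}$. The wave numbers are summed subject to the conservation laws produced by the integrals over $x$,
\begin{equation}\label{e:cons}
Bk=m/\eps+p .
\end{equation}
The matrix $B$ consists of the rows of the incidence matrix that belong to vertices other than point observations. The vector $m$ is bounded and integer, and $|p|\le C\Lambda$. We may assume that $m$ and $p$ both lie in the range of $B$, since otherwise \eqref{e:cons} has no solution for small $\eps_0$.

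The unconditional covariance of $Z$ is represented by an integrated vertex with two outgoing edges, which we call a \emph{noise vertex}. Choose one outgoing edge $e(v)$ for each noise vertex $v$. All other vertices have at most one outgoing edge, so a solution of \eqref{e:cons} is determined by the numbers $k_{e(v)}$.

\medskip\noindent\textbf{Step 3: the time integrals.}
Split the domain according to the order of the times. They cut $[0,T]$ into subintervals. Let $C_j\subset\cI$ be the set of edges that cross the $j$-th subinterval, and put $\lambda_j=\sum_{e\in C_j}\lambda(k_e)$. Each noise vertex $v$ starts a different subinterval, and $e(v)$ crosses it. Consequently
\begin{equation}\label{e:sum}
\sum_k\prod_j(1+\lambda_j)^{-1}\le\prod_v\sum_{k\in\K}(1+\lambda(k))^{-1}\le C .
\end{equation}
The integral factorises over the gaps between consecutive fixed times, among which we count $0$ and $T$. Up to a constant phase, a gap of length $\tau>0$ contributes
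\[
\int_{\sum\tau_j=\tau}\prod_je^{-\tau_j(i\Omega_j+\lambda_j)}
=\frac1{2\pi}\int_\R e^{(1+i\omega)\tau}\prod_j\frac1{1+i\omega+i\Omega_j+\lambda_j}\,d\omega,\qquad|\Omega_j|\le C\Lambda,
\]
by Laplace inversion. Cut the last integral off smoothly to $|\omega|\le\eps_0^{-2/5}$. Repeated integration by parts shows that the error is $O(\eps^\infty)\prod_j(1+\lambda_j)^{-1}$, which is negligible by \eqref{e:sum}. It is thus enough to treat the sums
\begin{equation}\label{e:diag}
\sum_{Bk=m/\eps+p}\ \prod_e\phi_e(\eps k_e)\prod_j\frac1{s_j+\lambda_j},\qquad\Re s_j=1,\quad|s_j|\le\eps_0^{-1/2},
\end{equation}
uniformly in $s$ and $p$.

\medskip\noindent\textbf{Step 4: the sums over wave numbers.}
Let $\mathcal N=\{l\in\Z^\cI:Bl=m\}$. The matrix $B$ is totally unimodular. So whenever $By=m$, the polytope $\{y':By'=m,\ \lfloor y\rfloor\le y'\le\lceil y\rceil\}$ has integer vertices \cite{HK}. Such a vertex $l\in\mathcal N$ satisfies $|y-l|_\infty<1$. By periodicity and compactness there is $\chi\in C_c^\infty((-1,1)^\cI)$ with $\sum_{l\in\mathcal N}\chi(y-l)=1$ in a uniform neighbourhood of $\{By=m\}$. Insert this into \eqref{e:diag} with $y=\eps k$.

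In the term with index $l$, put $k=l/\eps+K$. The new variable runs over
\[
\{K\in\K^\cI-\delta l:BK=p\},
\]
which does not depend on $\eps$. This set is empty, or it is a coset of $\Gamma=\K^\cI\cap\ker B$ with a representative of size $O(\Lambda)$.

Suppose that $C_j$ contains an edge with $l_e\ne\pm1$. On the support of $\chi(y-l)$, the function $\eps^2\lambda_j=\sum_{e\in C_j}(1-y_e^2)^2$ is then at least $c(1+\max_{e\in C_j}|l_e|)^4$. We expand $(s_j+\lambda_j)^{-1}$ in powers of $\eps^2s_j$, and absorb the coefficients, which are smooth functions of $y$, into $\chi$. We also absorb the $\phi_e$. In all the other denominators, $\lambda(k_e)=K_e^2(2+l_e\eps K_e)^2$ with $l_e=\pm1$.

We have arrived at sums of the form treated in Lemma~\ref{l:lattice}, and only finitely many sets of data occur. The derivatives of the new cutoff, and the remainders of the expansions, carry the factor $\prod_v(1+|l_{e(v)}|)^{-4}$. This is summable over $\mathcal N$, since $l$ is determined by the $l_{e(v)}$. So \eqref{e:diag} is expandable.
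\end{proof}

\section{Expansion of the Invariant Measure}\label{s:inv}

For $g\equiv1$ both equations are gradient systems, see \cite[Section 8.6]{DZ}. The measure $\mu_\eps$ has a density proportional to $e^{\Theta(u)}$ with respect to the law of
\[
u=\sum_{k\in\K}\frac{\zeta_ke^{ikx}}{\sqrt{4L(1+\lambda(k))}},\qquad\text{where}\quad\Theta(u)=\int_{-L}^L\bigl((\nu+1)u^2-\tfrac12u^4\bigr)dx
\]
and the $\zeta_k=\bar\zeta_{-k}$ are standard Gaussians. For $\mu_\star$, the modes are independent complex Gaussians indexed by $\K_1$, $\lambda$ is replaced by $4K^2$, and $\Theta$ by $\Theta^0(a)=\int(2(\nu+1)|a|^2-3|a|^4)$.

\begin{proof}[Proof of Theorem~\ref{t:inv}]
It suffices to expand $\EX[\Phi(\ell(u))e^{\Theta(u)}]$, since the normalisation is the case $\Phi=1$. We work on a window $I$ with $\Lambda=\eps_0^{-1/3}$. The field
\[
\tilde a=\sum_{|K|\le\Lambda}(4L(1+4K^2))^{-1/2}\zeta_{1/\eps+K}\,e^{iKx}
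\]
has a law that does not depend on $\eps$. Moreover $\|u-\pe\tilde a\|\prec\Lambda^{-1/2}$, $\ell(\pe\tilde a)=\ell^0(\tilde a)$ and $\Theta(\pe\tilde a)=\Theta^0(\tilde a)$. As $\Theta$ is bounded above, this identifies the limit.

Expand $\Phi(\ell)e^\Theta$ to high order around $(\ell^0(\tilde a),\Theta^0(\tilde a))$, condition on $\tilde a$, and use Wick's formula as in Step 2 above. We obtain a combination of integrals over $[0,2L]^r$, with weights that do not depend on $\eps$ and have total mass at most $\Lambda^C$. The integrands are products of plane waves, of factors $(1+K^2(2+\eps K)^2)^{-1/2}$ with $|K|\le\Lambda$, and of covariances $Q(|x_v-x_{v'}|)$, where one of the points may be $0$.

By partial fractions, for $0\le x\le2L$,
\[
Q(x)=\frac i2\sum_{1+\lambda(\theta)=0}\frac{e^{i\theta x}}{\lambda'(\theta)(1-e^{2iL\theta})}.
\]
The four roots are $\theta=\pm\eps^{-1}\sqrt{1\pm i\eps}=\pm1/\eps+\theta'(\eps)$, with $\theta'$ holomorphic near $0$ and $\theta'(0)=\pm i/2$. We have $\lambda'(\theta)=\pm4i\eps\theta$, and $e^{2iL/\eps}=e^{2iL\delta}$ on $\cE$. So on $\cE$ the coefficients of the exponentials agree with functions that are holomorphic near $\eps=0$.

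After ordering the points $x_v$, we are left with integrals
\[
\int_{\tau_0+\dots+\tau_r=2L}\exp\Bigl(i\sum_j\tau_j\bigl(M_j/\eps+P_j(\eps)\bigr)\Bigr).
\]
Here the $M_j$ are bounded integers, and the $P_j$ are holomorphic with $|\Re P_j|\le C\Lambda$ and $|\operatorname{Im}P_j|\le C$. Such an integral is $i^{-r}$ times a divided difference of $e^{2iLw}$. For $\eps\in I\cap\cE$ it therefore equals
\[
\frac{i^{-r}}{2\pi i}\sum_{M\in\{M_0,\dots,M_r\}}\oint\frac{e^{2iL(M\delta+w)}\,dw}{\prod_j\bigl((M-M_j)/\eps+w-P_j(\eps)\bigr)},
\]
where the contour bounds the rectangle $|\Re w|\le2C\Lambda$, $|\operatorname{Im}w|\le2C$. This expression is holomorphic and $O(\Lambda)$ on a disc $|\eps|<c/\Lambda$. The factors $(1+K^2(2+\eps K)^2)^{-1/2}$ are holomorphic and bounded there too. Taylor polynomials of degree $d$ thus approximate our combination on $I\cap\cE$ up to $O(\Lambda^C(\eps_0\Lambda)^d)$. The claim follows from Lemma~\ref{l:glue}.
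\end{proof}

\section{Optimality}\label{s:opt}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
\emph{Part 1.} By \eqref{e:mode}, $c=2\Re\EX\bigl[\overline{(\hat z+\hat v_0)}(\hat z_1+\hat v_1)\bigr]$, evaluated at $(K,T)$. As $K\to\infty$ we have, in $L^2$ of the probability space, $\hat z=O(1/K)$, $\hat z_1=O(1)$ and $\hat v_0=O(K^{-2})$. By Bessel's inequality, $\hat v_1=o(1)$. Hence
\[
c=\partial_h\big|_{h=0}\frac1{4LK^2(2+hK)^2}+o(1/K)=-\frac1{16LK}+o(1/K).
\]

\emph{Part 2.} Now let $W$ be the part of $Z-\EX Z$ with $\eps|k|\in J$, and let $Q$ be its covariance. It is independent of $\cF_\eps$. Let $u'$ solve $u'=Z-W+\cS(N(u')-3Q_tu')$. This field is $\cF_\eps$-measurable, and $\|u'-\pe a\|\prec\eps^{1/2}$ by Lemma~\ref{l:stab}. We have
\[
r:=\Res(u'+W)=\cS\bigl(N'(u')W-3u'\,\wick{W^2}-\wick{W^3}-3Q_tW\bigr).
\]
By \eqref{e:wick} with $\Lambda=1/\eps$, replacing $N'(u')$ by $N'(\pe a)$ costs $\Op(\eps^{5/2})$. The estimates for $R_4$ and $W'$ in Proposition~\ref{p:res} then show that $\|r\|\prec\eps^{5/2}$. The difference $w=u-u'-W$ solves $w=r+\cS Vw$ with $\|V-N'(\pe a)\|\prec\eps^{1/2}$. Therefore
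\[
u=u'+W+\cT^{-1}r+\Op(\eps^3).
\]

Let $\varphi$ be real, smooth, periodic in $x$ and compactly supported in $0<t<T$. Put $Y=\eps^{-5/2}\iint\varphi\,\wick{W^2}$. Then $Y$ is centred, is independent of $\cF_\eps$, and satisfies $\EX Y^2\le C$.

The kernel $\eps^{-5}Q^2$ is a positive multiple of an approximate identity. Indeed, by Parseval's identity its mass at a time $t>0$ tends to $\frac1{8\pi}\int_{|\zeta|\in J}(1-\zeta^2)^{-6}d\zeta$. Also, summation by parts gives $|Q|\le C\eps^2|x|^{-1}e^{-|t-s|/\eps^2}$ for $|x|\le L$. Hence $\EX[Y\wick{W^2}]=\eps^{5/2}(c\varphi+o(1))$ uniformly, with $c>0$.

The other terms of $r$ are orthogonal to $Y$. Moreover, $\cT^{-1}$ is $\cF_\eps$-measurable and its norm has bounded moments. Using \eqref{e:TG} and Lemma~\ref{l:ker}, we obtain
\[
\eps^{-5/2}\,\EX[YX_K|\cF_\eps]\to-3c\,\widehat{G(a\varphi)}(K,T)\qquad\text{in }L^2.
\]
Suppose that the limit vanished almost surely for every $\varphi$. By density, the same would hold for $\varphi=\tau^{-1}\varphi_0(x)\mathbf 1_{[T-\tau,T]}(t)$. Letting $\tau\to0$ and varying $\varphi_0$ gives $a(T)=0$ almost surely. This is false, because $\hat z(K',T)$ has size $1/K'$ for large $K'$, while $\hat v_0(K',T)=O(K'^{-2})$. So the limit is non-zero for some $\varphi$, and the conditional Cauchy-Schwarz inequality gives the first claim. The second follows because $\hat Z(1/\eps+K,T)$ is $\cF_\eps$-measurable.

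\emph{Part 3.} Take $\nu=\delta=0$, $a_0=0$, and at first $g(\zeta)=(1-\zeta^2)\chi(\zeta)$. Here $\chi$ is smooth and even, $\chi(1)=1$, and $\chi$ is supported within distance $\frac14$ of $\pm1$. The covariance $Q$ of $Z$ has the non-negative Fourier coefficients
\[
\hat Q(k;t,s)=\frac{\eps^2\chi(\eps k)^2}{4L}\bigl(e^{-\lambda(k)|t-s|}-e^{-\lambda(k)(t+s)}\bigr).
\]
Thus $|Q|\le C\eps$ and $\iint Q^2\le C\eps^4$.

Put $v=u-Z$. By \eqref{e:stab}, $\|v\|\prec\eps^{3/2}$, so that $v=-\cS(\wick{Z^3}+3Q_tZ)+\Op(\eps^{5/2})$. Arguing as for \eqref{e:wick}, we find that $v(x,t)=O(\eps^2)$ in every $L^p$, without any loss. Likewise $Z(x,t)=O(\eps^{1/2})$. Since $\lambda(1/\eps)=0$ and $\hat Z(1/\eps,t)=0$,
\[
X_0=-\int_0^T\widehat{u^3}(1/\eps,t)\,dt=-\int_0^T\widehat{\wick{Z^3}}(1/\eps,t)\,dt+O(\eps^3)\qquad\text{in }L^2.
\]
The last integral has second moment $6\sum_{k_1+k_2+k_3=1/\eps}\iint\prod_i\hat Q(k_i;t,s)\,dt\,ds$. Up to permutations, the non-zero terms have $k=(1/\eps+K_1,\,1/\eps+K_2,\,-1/\eps-K_1-K_2)$ with $|K_i|\le1/\eps$. Each is at most $C\eps^6/(1+K_1^2+K_2^2)$. It is at least a constant times this quantity when $|K_1|$, $|K_2|$ and $|K_1+K_2|$ lie in $[1,c/\eps]$. Hence $\EX|X_0|^2$ is comparable to $\eps^6\log(1/\eps)$, and the coefficient of $\eps^6\log\eps$ is not zero.

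Finally, replace $g$ by $g+\sigma$. For fixed $\eps$, $\EX|X_0|^2$ is continuous in $\sigma$. The degrees and the remainder bounds in the proof of Theorem~\ref{t:law} are uniform in $\sigma\in[0,1]$. So each coefficient is a uniform limit of continuous functions of $\sigma$, and the logarithm persists for small $\sigma>0$.
\end{proof}

\appendix
\section{Technical Estimates}

\subsection{A priori bounds}

\begin{lemma}\label{l:ker}
The following hold uniformly in $\eps$, in $\Lambda\ge1$ and in $h\in[0,1/\Lambda]$.
\begin{enumerate}
\item[(a)] $\|\cS f\|+\|\cS_0f\|_{C^\alpha}+\|\cS^hf\|_{C^\alpha}+\Lambda^{-j}\|\partial_h^j\cS^hf\|\le C_j\|f\|_{L^2}$.
\item[(b)] $\|S_+-S_0\|_{L^2}\le C\eps^{1/2}$ and $\|S^h-S_0\|_{L^2}\le C\Lambda^{-1/2}$. In particular, $\|\cS f-\pe\cS_0(\bar Ef)\|\le C\eps^{1/2}\|f\|_{L^2}$ for real $f$.
\item[(c)] $\|\cS_0(E^mf)\|\le C\eps^\alpha\|f\|_{C^\alpha}$ for integers $m\ne0$.
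\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier coefficients of $S_+$, $S_0$ and $S^h$ are bounded by $Ce^{-tK^2}$, and $\sum_K|K|^{2\alpha}/(1+K^2)<\infty$. For $|hK|\le1$ we have $|\partial_h^je^{-tK^2(2+hK)^2}|\le C_j|K|^je^{-tK^2/2}$. With the Cauchy-Schwarz inequality and Parseval's identity, this gives (a). It also shows that $e^{-tK^2(2+hK)^2}-e^{-4tK^2}$ has norm $O(h)$ in $L^2(0,T)$, which gives (b).

For (c), the part of $f$ with frequencies above $1/(2\eps)$ has $L^2$-norm at most $C\eps^\alpha\|f\|_{C^\alpha}$. The rest meets only the modes $|K|\ge1/(2\eps)$ of $S_0$, and these have $L^2$-norm $O(\eps^{1/2})$.
\end{proof}

\begin{lemma}\label{l:stab}
Let $\mathcal J$ be one of $\cS$, $\cS_0$, $\cS^h$, and let $r$ be continuous.
\begin{enumerate}
\item[(a)] Let $V(x,t)$ be bounded real-linear maps with $\Re(\bar wVw)\le C_0|w|^2$. Then the solution of $w=r+\mathcal JVw$ satisfies $\|w\|\le C(1+\|V\|)^2\|r\|$.
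\item[(b)] Let $N_*$ be $N$ or $N_0$, plus a bounded real multiple of the identity, which may depend on $t$. Then $w=r+\mathcal JN_*(w)$ has a unique solution, and $\|w\|\le C(1+\|r\|)^C$. Two such solutions satisfy $\|w-w'\|\le C(1+\|r\|+\|r'\|)^C\|r-r'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=w-r$. In (a), the energy estimate gives $\|y\|_{L^2}\le C\|Vr\|_{L^2}$. Then apply Lemma~\ref{l:ker}(a) to $Vw$.

In (b), let $\mu\ge0$ be the symbol of the negative generator. Since $N_*'$ satisfies the hypothesis of (a), the energy estimate bounds $\sup_t\|y\|_{L^2_x}$ and $\|(1+\mu(D))^{1/2}y\|_{L^2}$ polynomially in $\|r\|$. The symbol $\mu$ dominates the squared distance to a set of at most two points. So Agmon's inequality
\[
\|y\|_{L^\infty_x}^2\le C\|y\|_{L^2_x}\|(1+\mu(D))^{1/2}y\|_{L^2_x}
\]
holds with a uniform constant, and it bounds $\|y^3\|_{L^2}$. Lemma~\ref{l:ker}(a) now bounds $\|w\|$, so the local solution is global. For the difference, use (a) with $V=\int_0^1N_*'(sw+(1-s)w')\,ds$.
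\end{proof}

\begin{lemma}\label{l:apriori}
Under Assumption~\ref{a:gen}, $\|a\|_{C^\alpha}+\|G\|_{L^2\to C^\alpha}+\|\cT^{-1}\|\prec1$ and $\|Z-\pe z\|\prec\eps^{1/2}$. Moreover,
\begin{equation}\label{e:stab}
\|\Res(\psi)\|\prec r\le1\quad\Longrightarrow\quad\|u-\psi\|\prec r .
\end{equation}
Under Assumption~\ref{a:sm}, for $\eps^{-1/2}\le\Lambda\le1/\eps$ and uniformly in $h\in[0,1/\Lambda]$,
\[
\|b\|_{C^\alpha}+\|A^h\|_{C^\alpha}\prec1,\qquad\|z^h-z\|+\|A^h-a\|\prec\Lambda^{-1/2},\qquad\|\partial_h^jv^h\|\prec\Lambda^j .
\]
\end{lemma}

\begin{proof}
Kolmogorov's criterion gives $\|z\|_{C^\alpha}\prec1$, and the first three bounds follow from Lemmas~\ref{l:ker} and~\ref{l:stab}.

The stochastic part of $Z-\pe z$ has variance at most $C\eps+C\sum_{|K|<1/\eps}\eps/(1+|K|)\le C\eps\log(1/\eps)$. The part due to the initial condition is $\pe m(D)a_0$, with $m(K)=e^{-tK^2(2+\eps K)^2}-e^{-4tK^2}$. This multiplier has bounded variation, $m(0)=0$, and $|m'|\le C\eps$ for $|\eps K|\le1$. Applying \eqref{e:mult} to the dyadic blocks of $a_0$ gives the bound
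\[
C\sum_{j\ge0}(j+1)2^{-j\alpha}\min(1,2^j\eps)\,\|a_0\|_{C^\alpha}\le C\eps^\alpha\log(1/\eps)\|a_0\|_{C^\alpha}.
\]
So $\|Z-\pe z\|\prec\eps^{1/2}$ and $\|Z\|\prec1$. Since $\psi=Z-\Res(\psi)+\cS N(\psi)$, Lemma~\ref{l:stab}(b) gives \eqref{e:stab}.

Now let Assumption~\ref{a:sm} hold. Given $\eta$, the field $\cS_0(\bar a^2\eta_3)$ is Gaussian, and its $C^\alpha$-norm is $\prec1$. With Lemmas~\ref{l:ker} and~\ref{l:stab}, this bounds $b$. The kernel estimates in the proof of Lemma~\ref{l:ker} give $\|z^h\|_{C^\alpha}\prec1$, $\|z^h-z\|\prec\Lambda^{-1/2}$ and $\|\partial_h^jz^h\|\prec\Lambda^j$. We have
\[
A^h=z^h+\cS^h\bigl(N_0(A^h)-3\gamma(h)A^h\bigr).
\]
This gives $\|A^h\|_{C^\alpha}\prec1$, and then $A^h=z+\cS_0N_0(A^h)+\Op(\Lambda^{-1/2})$, which bounds $A^h-a$. The solution $A^h$ is smooth in $h$ by the implicit function theorem. Differentiating $j$ times yields
\[
\partial_h^jA^h=r_j+\cS^h\bigl(N_0'(A^h)-3\gamma(h)\bigr)\partial_h^jA^h,
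\]
where $\|r_j\|\prec\Lambda^j$ by induction and Lemmas~\ref{l:gamma} and~\ref{l:ker}. Lemma~\ref{l:stab}(a) completes the proof.
\end{proof}

\subsection{Asymptotic expansions}

\begin{lemma}\label{l:lattice}
Fix a finite set $\cI$, a subgroup $\Gamma\subset\K^\cI$, subsets $C_1,\dots,C_r\subset\cI$, numbers $l_e\in\{0,\pm1\}$ and $\theta\in[0,\frac12)$. Let $|p|\le C\eps_0^{-1/2}$, $\Re s_j\ge1$ and $|s_j|\le\eps_0^{-1/2}$. Let $\chi$ be supported in $[-1,1]^\cI$, with $|\partial^\beta\chi|\le C_\beta\eps_0^{-\theta|\beta|}$ for all $\beta$. Then
\[
\Sigma(\eps)=\sum_{K\in p+\Gamma}\chi(\eps K)\prod_j\frac1{\Delta_j},\qquad\Delta_j=s_j+\sum_{e\in C_j}K_e^2(2+l_e\eps K_e)^2,
\]
is expandable on $[\eps_0/4,\eps_0]$, uniformly in $p$, $s$ and $\chi$.
\end{lemma}

\begin{proof}
We use induction on $|\cI|$, for all data at once. The case $\cI=\emptyset$ is trivial. The sum has $O(\eps_0^{-|\cI|})$ terms and $|\Delta_j|\ge1$, so errors that are $O(\eps_0^n)$ in each term, for arbitrarily large $n$, may be ignored. Write $y=\eps K$.

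\emph{Case 1: $\chi$ vanishes for $|y|\le c\eps_0^\theta$.} Using a partition of unity that is homogeneous of degree zero, we may assume that $|y_{e_0}|\ge c'\eps_0^\theta$ on the support of $\chi$, for some $e_0\in\cI$. If $e_0\in C_j$, then
\[
\Delta_j^{-1}=\eps^2\bigl(\eps^2s_j+q_j(y)\bigr)^{-1},\qquad q_j(y)=\sum_{e\in C_j}y_e^2(2+l_ey_e)^2\ge c''\eps_0^{2\theta}.
\]
Expand this in powers of $\eps^2s_j/q_j=O(\eps_0^{1/2})$. Since $|\nabla q_j|\le Cq_j^{1/2}$, the function $(\eps_0^{2\theta}/q_j)^i\chi$ satisfies the same type of bounds as $\chi$. We may therefore assume that no $C_j$ contains $e_0$.

Let $K'$ and $y'$ be the projections that forget the coordinate $e_0$. Suppose first that this projection is injective on $\Gamma$. Then $K_{e_0}=f(K')+p'$, with $f$ a fixed linear form and $|p'|\le C\eps_0^{-1/2}$. Expand $\chi(y',f(y')+\eps p')$ in powers of $\eps p'$; each order gains a factor $\eps_0^{1/2-\theta}$. If the projection is not injective, its fibres are progressions with a fixed step $\tau$. By Poisson summation, the sum of $\chi$ over a fibre is $(\eps\tau)^{-1}\int\chi(y',y_{e_0})\,dy_{e_0}+O(\eps^\infty)$. In both cases the induction hypothesis applies.

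\emph{Case 2: general $\chi$.} Choose $\theta'\in(\theta,\frac12)$, put $\varrho=\eps_0^{\theta'}$, and let $\chi_0\in C_c^\infty((-1,1)^\cI)$ equal $1$ near $0$. The part with cutoff $\chi(y)(1-\chi_0(y/\varrho))$ is covered by Case 1, with $\theta'$ in place of $\theta$.

In the other part we keep $\chi_0(\eps K/\varrho)$ and expand $\chi(\eps K)\prod_j\Delta_j^{-1}$ around $\eps=0$. Since $|\partial_\eps^i\Delta_j|\le C|K|^i|\Delta_j|$ and $|\eps K|\le C\varrho$, the remainder of order $M$ is $O(\eps_0^{(\theta'-\theta)M})$. Put $\Delta_j^0=s_j+4\sum_{e\in C_j}K_e^2$. The Taylor terms are powers of $\eps$, times constants of size $O(\eps_0^{-C})$, times sums
\[
\Sigma_0(\eps)=\sum_{K\in p+\Gamma}\chi_0(\eps K/\varrho)\,K^\beta\prod_j(\Delta_j^0)^{-i_j}.
\]
Only the cutoff depends on $\eps$ here. Hence
\[
\eps\partial_\eps\Sigma_0=\eps^{-|\beta|}\sum_{K\in p+\Gamma}\chi_1(\eps K)\prod_j(\Delta_j^0)^{-i_j},\qquad\chi_1(y)=y^\beta\,y\cdot\nabla_y\bigl(\chi_0(y/\varrho)\bigr).
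\]
The function $\chi_1$ vanishes for $|y|\le c\varrho$. So $\eps\partial_\eps\Sigma_0$ is expandable by Case 1, applied with $l_e=0$ and with the sets $C_j$ repeated. Integration against $d\eps/\eps$ maps $\cV_d$ into $\cV_{d+1}$, which contains the constants. Thus $\Sigma_0$ is expandable.
\end{proof}

\begin{lemma}\label{l:glue}
Suppose that $f:\cE\to\mathbb C$ has a limit $f_0$ at $0$, and that its restrictions to the windows are expandable. Then there are polynomials $p_j$ such that
\[
f(\eps)=f_0+\sum_{1\le j<n}\eps^jp_j(\log\eps)+O(\eps^{n-\kappa})\qquad\text{for all }n\ge1,\ \kappa>0.
\]
If the approximations on the windows can be chosen to be polynomials in $\eps$, then the $p_j$ are constants.
\end{lemma}

\begin{proof}
Fix $n$, and let $P_i\in\cV_d$ approximate $f$ up to $O(2^{-in})$ on the window with $\eps_0=2^{-i}$. Then $P_{i+1}-P_i=O(2^{-in})$ on $\cE\cap2^{-i}[\frac14,\frac12]$. After rescaling by $2^i$, these sets become dense in $[\frac14,\frac12]$. The space $\cV_d$ is finite-dimensional and invariant under dilations. So the coefficient of $\eps^j\log^m\eps$ in $P_{i+1}-P_i$ is $O(i^d2^{-i(n-j)})$.

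For $j<n$, the corresponding coefficient of $P_i$ therefore converges, at the same rate. For $j\ge n$ it is $O(i^{d+1}2^{i(j-n)})$. On the $i$-th window, $f$ thus differs from the sum of the limiting terms with $j<n$ by $O(i^{2d+1}2^{-in})$. Asymptotic expansions are unique, so the coefficients do not depend on $n$. Since $f\to f_0$, the terms with $j\le0$ reduce to $f_0$. If no $P_i$ contains a logarithm, then neither does the limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGK} L.~Anzeletti, M.~Gerencs\'er and H.~Kremp. Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise. arXiv:2608.28727.
\bibitem{BCJ} E.~Barros, L.~Chiarini and M.~Jara. Second-order fields for stochastic partial differential equations. arXiv:2609.09540.
\bibitem{BB} L.~A. Bianchi and D.~Bl\"omker. Modulation equation for SPDEs in unbounded domains with space-time white noise -- linear theory. \emph{Stochastic Process. Appl.} 126 (2016), 3171--3201.
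\bibitem{BBS} L.~A. Bianchi, D.~Bl\"omker and G.~Schneider. Modulation equation and SPDEs on unbounded domains. \emph{Comm. Math. Phys.} 371 (2019), 19--54.
\bibitem{BHP} D.~Bl\"omker, M.~Hairer and G.~A. Pavliotis. Modulation equations: stochastic bifurcation in large domains. \emph{Comm. Math. Phys.} 258 (2005), 479--512. arXiv:math-ph/0408016.
\bibitem{Ca} S.~Campanato. Propriet\`a di una famiglia di spazi funzionali. \emph{Ann. Scuola Norm. Sup. Pisa} 18 (1964), 137--160.
\bibitem{CE} P.~Collet and J.-P. Eckmann. The time dependent amplitude equation for the Swift-Hohenberg problem. \emph{Comm. Math. Phys.} 132 (1990), 139--153.
\bibitem{DD} G.~Da~Prato and A.~Debussche. Strong solutions to the stochastic quantization equations. \emph{Ann. Probab.} 31 (2003), 1900--1916.
\bibitem{DZ} G.~Da~Prato and J.~Zabczyk. \emph{Ergodicity for Infinite Dimensional Systems}. Cambridge University Press, 1996.
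\bibitem{GS} M.~Gerencs\'er and H.~Singh. Strong convergence of parabolic rate 1 of discretisations of stochastic Allen-Cahn-type equations. arXiv:2209.09222.
\bibitem{vH} A.~van Harten. On the validity of the Ginzburg-Landau equation. \emph{J. Nonlinear Sci.} 1 (1991), 397--422.
\bibitem{He} K.~Hepp. Proof of the Bogoliubov-Parasiuk theorem on renormalization. \emph{Comm. Math. Phys.} 2 (1966), 301--326.
\bibitem{HK} A.~J. Hoffman and J.~B. Kruskal. Integral boundary points of convex polyhedra. In \emph{Linear Inequalities and Related Systems}, Princeton University Press, 1956, 223--246.
\bibitem{KSM} P.~Kirrmann, G.~Schneider and A.~Mielke. The validity of modulation equations for extended systems with cubic nonlinearities. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 122 (1992), 85--91.
\bibitem{LS} A.~Logioti and G.~Schneider. Validity of the stochastic Ginzburg-Landau approximation in higher space dimensions -- a Wiener algebra approach. arXiv:2601.18406.
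\bibitem{SU} G.~Schneider and H.~Uecker. \emph{Nonlinear PDEs: A Dynamical Systems Approach}. American Mathematical Society, 2017.
\bibitem{Sy} K.~Symanzik. Continuum limit and improved action in lattice theories I. \emph{Nuclear Phys. B} 226 (1983), 187--204.
\bibitem{TT} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.
\end{thebibliography}
\end{document}
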